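\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\SSB}{\mathrm{SSB}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\cKM}{c_{\mathrm{KM}}}

\title{Tight Bounds for Testing Reed-Muller Codes\\ with an Online Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study testing whether $f:\F_q^n\to\F_q$ has degree at most $d$ when an adversary erases $t$ values after each query. Kelman, Meir, and Zheng (2026) determined the dependence on $t$ for fixed $q$ and $d$, using a tester that samples points from a random $k$-dimensional subspace. Their bounds leave a gap that grows with $q$ and exponentially with $d$.

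Let $D_k$ be the dimension of the Reed-Muller code in $k$ variables. We show that $(1+O(d/k))D_k$ samples give optimal soundness, in place of $100\,q^{d/(q-1)}\ln q\cdot D_k$. For constant distance, we show that the online query complexity is $\Theta(D_k)$, where $k$ is the first dimension in which the rate of the code falls below $\Theta(1/t)$. The constants are independent of $q$ and $d$. This holds for all $t$ if $d\le q/2$, and for $t\ge 2^{Cd}$ over every field. We also find the exact leading constant as $t\to\infty$, and, up to a constant factor, the erasure rate at which testing becomes impossible. Finally, we show that over a fixed prime field every single-orbit local characterization of the code has constant soundness, which answers a question of Kelman, Meir, and Zheng for these fields.
\end{abstract}

\section{Introduction}
A tester for the Reed-Muller code $\RM[n,q,d]$ queries a function $f:\F^n\to\F$, where $\F=\F_q$. It must accept polynomials of degree at most $d$ and reject functions that are $\eps$-far from all such polynomials. The standard tester reads $f$ on a random low-dimensional affine subspace, or \emph{flat}. Its soundness was established and then optimized in \cite{AKKLR,BKSSZ,HSS,KM}.

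In the online-erasure model of Kalemaj, Raskhodnikova, and Varma \cite{KRV}, an adversary erases $t$ values of $f$ after each query, which defeats the standard tester. Minzer and Zheng \cite{MZ} gave the first erasure-resilient tester for all degrees. Ben-Eliezer, Kelman, Meir, and Raskhodnikova \cite{BKMR} proved a lower bound over $\F_2$. The best bounds we are aware of are due to Kelman, Meir, and Zheng \cite{KMZ}. For constant $\eps$, they give a tester with $O(q^{2d}(1+O(\log_q t/d))^d)$ queries and a lower bound of $(\log_q t/d)^d$.

Their tester is \emph{semi-sample-based}: it picks a random subspace of dimension $k$ and queries $s$ random points in it. Write $D_k=\dim\RM[k,q,d]$. The analysis loses in two places.

\paragraph{The cost of interpolation.} A union bound over codewords requires $s\approx 100\,q^{d/(q-1)}\ln q\cdot D_k$ samples, although a codeword has only $D_k$ coefficients.

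\paragraph{The cost of avoiding erasures.} The subspace is taken so large that no erased point is ever queried, which requires $q^k\gg ts^2$. Yet most of the subspace survives as soon as $q^k\gg ts$.

\medskip
We remove both losses, and we strengthen the lower bound to match.

\subsection{Main Results}
Throughout, $d,t\ge1$ are integers, and $\eps>0$ is such that some function is $\eps$-far from the code. The letter $C$ denotes a sufficiently large absolute constant, which may differ between statements. All implied constants are absolute.

\paragraph{The tester $\SSB(k,s)$.} We use the tester of \cite{KMZ}, with flats in place of linear subspaces. When it meets an erasure it ignores that point and continues.
\begin{enumerate}
\item Choose a uniformly random $k$-dimensional flat $U\subseteq\F^n$.
\item Query $s$ independent uniform points of $U$.
\item Reject if no polynomial of degree at most $d$ agrees with all the non-erased answers.
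\end{enumerate}
This tester is nonadaptive and never rejects a codeword. Our first result concerns the model without erasures.

\begin{theorem}\label{thm:ssb}
Let $3d+C\le k\le n$ and $(1+144d/k)D_k\le s\le q^k/32$. Then $\SSB(k,s)$ rejects every $\eps$-far function with probability at least $\min\{1/32,\ s\eps/4\}$.
\end{theorem}

Theorem 1.1 of \cite{KMZ} gives $\min\{1/128,s\eps/8\}$, for $k\ge 8d+C$ and the larger sample size above.

Call a dimension $k$ \emph{admissible} if $d\le q/2$ or $k\ge C_0\,d\ln q/q$. Here $C_0$ is an absolute constant fixed in Section~\ref{sec:weights}.

\begin{theorem}\label{thm:upper}
Let $k\le n$ be admissible and suppose that $q^k\ge Ct(D_k+\eps^{-2})$. Then $\RM[n,q,d]$ has a nonadaptive $t$-online-erasure-resilient $\eps$-tester with one-sided error and $O(D_k+1/\eps)$ queries. It works even if the adversary may save erasures for later rounds.
\end{theorem}

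Let $H(M)$ be the number of integers in $[0,M)$ whose base-$q$ digits sum to at most $d$. Thus $H(q^k)=D_k$.

\begin{theorem}\label{thm:lower}
For every integer $2\le M\le q^n$, every $t$-online-erasure-resilient $\eps$-tester for $\RM[n,q,d]$ makes more than $H(M)-2M/t$ queries. This holds for adaptive testers with two-sided error, even if the adversary cannot save erasures.
\end{theorem}

The lower bound of \cite{BKMR,KMZ} is $H(t)$, whereas here we may take $M$ as large as $\Omega(tH(M))$. To compare the two theorems, define
\[
k(\tau)=\min\{k\ge0:\ q^k\ge \tau D_k\},\qquad \Lambda(\tau)=D_{k(\tau)}.
\]

\begin{corollary}\label{cor:tight}
Let $Q$ be the optimal query complexity of $t$-online-erasure-resilient $\eps$-testing of $\RM[n,q,d]$.
\begin{enumerate}
\item[(a)] Suppose that $d\le q/2$ or $t\ge\exp(Cd\ln^2q/q)$. If $n\ge k(Ct)$ and $\eps\ge\Lambda(Ct)^{-1/2}$, then
\[
\tfrac12\Lambda(t/32)\le Q\le C\Lambda(Ct).
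\]
If $t\ge q^{Cd}$, both sides are $\Theta(\Lambda(t))$. The condition on $\eps$ can be dropped if the constants may depend on $\eps$.
\item[(b)] Let $\ell=\log_q t\ge Cd^2\ln(2d)$ and $Z=\ell^d/d!$. If $q^n\ge Ct(Z+1/\eps)^2$, then
\[
\max\{(1-\gamma)Z,\ 1/(6\eps)\}\le Q\le(1+\gamma)Z+O(1/\eps),\qquad \gamma=O(d^2\ln\ell/\ell).
\]
The same bounds hold for online corruptions.
\item[(c)] Let $n$ be admissible, let $q^{-n}\le\eps\le1/12$, and put $t^*=q^n/(D_n+\eps^{-2})$. Testing is possible if $t\le t^*/C$. It is impossible, with any number of queries, if $t\ge 64t^*$.
\end{enumerate}
\end{corollary}

For fixed $q,d,\eps$, part (b) gives $Q=(1+o(1))(\log_q t)^d/d!$. For degree one over $\F_2$ and constant $\eps$, part (c) places the threshold at $\Theta(2^n/n)$. The bounds of Arora, Kelman, and Meir \cite{AKM} for linearity place it between $\Omega(2^n/n^2)$ and $O(2^n)$. Part (c) also shows that the range $t\le\eps^2q^{n-O(d)}$ stated in \cite{KMZ} must be read together with the condition $ts^2\ll q^k$ used in their proof.

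\paragraph{The role of admissibility.} One would like Theorem~\ref{thm:upper} to hold in every dimension, and hence for every $t$. That statement is false.

\begin{proposition}\label{prop:false}
Let $q=2$, $d=5r$, $\eps=2^{-r-2}$ and $t\le 2^{d/25}$, where $r$ is large and $n$ is large in terms of $r$. Then $k=12r$ satisfies $2^k\ge Ct(D_k+\eps^{-2})$ and $D_k+1/\eps\le 2^{11.8r}$. However, every nonadaptive tester needs more than $2^{12r}$ queries against an adversary that may save erasures.
\end{proposition}

We do not determine the complexity in this regime. Section~\ref{sec:open} lists what remains open.

\paragraph{Arbitrary query patterns and comparison with \cite{KS}.} Kaufman and Sudan \cite{KS} showed that a single-orbit local characterization of size $s$ rejects constant-far functions with probability $\Omega(s^{-2})$. Improving this is the first open question in \cite{KMZ}. Over prime fields we remove the dependence on $s$. Let $\delta$ be the relative distance of the code, and write $\langle u,h\rangle=\sum_xu(x)h(x)$.

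\begin{theorem}\label{thm:char}
Let $q$ be prime. Let $h:\F^k\to\F$ be orthogonal to all polynomials of degree at most $d$, but not to all those of degree at most $d+1$. If $f$ is $\eps$-far from $\RM[n,q,d]$ and $T:\F^k\to\F^n$ is a uniformly random affine map, then
\[
\Pr_T[\langle f\circ T,h\rangle\ne0]\ge q^{-C}\min\{1,\eps/\delta\}.
\]
Moreover, every set of $D_k+1$ points of $\F^k$ contains the support of such an $h$.
\end{theorem}

\subsection{Technical Overview}
We first show that a random flat preserves the distance of $f$, up to a constant fraction of $\delta$. This step follows the hyperplane induction of \cite{BKSSZ} and a variant of the agreement lemma of \cite{KMZ}, which builds on \cite{RS}. It reduces both upper bounds to sampling in a single flat. For Theorem~\ref{thm:ssb} we then track the rank of the sample using generalized Hamming weights, as is done in work on erasure decoding \cite{ASW,PSZ}.

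In Theorem~\ref{thm:upper} the adversary eventually erases a constant fraction of the flat. This can be far more than the distance from $f$ to a codeword. We therefore show that every codeword at distance $w$ is refuted \emph{early}, before a $w/2$ fraction of the flat has been erased. The union bound needs an estimate for the weight distribution that is uniform in $q$. Ours adapts the idea, from \cite{KLP,ASW,SS}, that a sparse polynomial is nearly determined by its high-order derivatives. Distant codewords are handled by a dimension argument.

For the lower bound, the adversary keeps the answered points linearly independent, as in \cite{BKMR}. The difficulty is that one query can determine far more than $t$ new values. Our adversary anticipates this by maintaining a local form of Edmonds' matroid partition condition \cite{Edm}, in the spirit of Lehman's solution of the switching game \cite{Leh}.

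For Theorem~\ref{thm:char}, observe that $\langle f\circ T,h\rangle$ is the sum of $h(x)f(y)$ over the graph of $T$. So the test is essentially the standard flat test, applied to a different function and a different degree. Identifying maps with their graphs is a standard device; see, e.g., \cite{BKS}.

\section{Preliminaries}
\paragraph{Notation.} The field $\F$ has characteristic $p$. Hyperplanes are affine. The \emph{weight} of a function is the density of its support. For a function $f$ on a flat, $\dist(f)$ is its relative Hamming distance from the polynomials of degree at most $d$ on that flat. Let $D(m,j)$ count the vectors $e\in\{0,\dots,q-1\}^m$ with $|e|:=\sum_ie_i\le j$. Let $B_k$ be the set counted by $D_k=D(k,d)$. Note that $\binom kd\le D_k\le\binom{k+d}{d}$, with equality on the right if $d<q$.

\paragraph{The Reed-Muller code.} Write $d=a(q-1)+b$ with $0\le b<q-1$, and set
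\[
\delta=(1-b/q)q^{-a},\qquad \kappa=\Big\lceil\frac{d+1}{q-q/p}\Big\rceil .
\]
Every nonzero function of degree at most $d$ has weight at least $\delta$. In $k\ge d/(q-1)$ variables, this weight is attained by a polynomial of degree exactly $d$. We have $\delta\ge q^{-d/(q-1)}\ge\max\{q^{-\kappa},2^{-d}\}$ and $\kappa\le d+1$. The dual of $\RM[k,q,d]$ is $\RM[k,q,k(q-1)-d-1]$.

For $X\subseteq\F^n$, let $\rk(X)$ be the dimension of the restriction of the code to $X$. It is the rank of the evaluation functionals at the points of $X$, so it is submodular. We use three known results.

\begin{theorem}[{\cite[Corollary 1.4]{GGHNY}; see also \cite{HP}}]\label{thm:rank}
Every $X\subseteq\F^n$ satisfies $\rk(X)\ge H(|X|)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{KM}, as stated in \cite{KMZ}}]\label{thm:km}
There is an absolute constant $\cKM>0$ such that for every $f:\F^n\to\F$ with $n\ge\kappa$, a random $\kappa$-flat $U$ satisfies
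\[
\Pr[\deg(f|_U)>d]\ge q^{-\cKM}\min\{1,q^\kappa\dist(f)\}.
\]
\end{theorem}

\begin{theorem}[{\cite[Section 1.2]{FS}}]\label{thm:fs}
There is an absolute constant $c_{\mathrm{FS}}$ such that if $q\ge c_{\mathrm{FS}}d$, then for every $f:\F^n\to\F$, a random line $L$ satisfies $\E[\dist(f|_L)]\ge\min\{1/10,\dist(f)/2\}$.
\end{theorem}

\section{The Hyperplane Agreement Lemma}
Set $c_1=\lceil\cKM\rceil+9$. We need the following affine variant of the agreement lemma of \cite{KMZ}, and we include a short proof.

\begin{lemma}\label{lem:hyp}
Let $f:\F^n\to\F$. If $\dist(f|_W)\le\delta/32$ for $M=q^{\kappa+c_1}$ distinct hyperplanes $W$, then $\dist(f)\le\delta/4$.
\end{lemma}

\subsection{The Sampling Lemma}
\begin{lemma}\label{lem:samp}
Let $A\subseteq\F^m$ have density $\mu$, let $\lambda>0$, and let $j\le m$.
\begin{enumerate}
\item[(i)] The density of $A$ in a random $j$-flat differs from $\mu$ by at least $\lambda$ with probability at most $\mu/(\lambda^2q^j)$.
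\item[(ii)] Such a deviation occurs in at most $2q\mu/\lambda^2$ hyperplanes.
\item[(iii)] Given $M$ distinct hyperplanes, a random $j$-flat lies in none of them with probability at most $4q^{j+1}/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
A random injective affine map $\F^j\to\F^m$ sends two distinct points to a uniform pair of distinct points. The events that the images lie in $A$ thus have nonpositive covariances, and Chebyshev's inequality gives (i). There are between $q^m$ and $2q^m$ hyperplanes, which gives (ii).

For (iii), pick $j+1$ independent uniform points. Each hyperplane contains all of them with probability $q^{-j-1}$, and any two of these events are independent or disjoint. By Chebyshev's inequality, none of them occurs with probability at most $q^{j+1}/M$. The points are affinely independent with probability at least $\prod_{i\ge1}(1-q^{-i})>1/4$, and in that case they span a uniform $j$-flat.
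\end{proof}

\subsection{Proof of Lemma \ref{lem:hyp}}
For each of the $M$ hyperplanes, let $g_W$ be a closest polynomial to $f|_W$, and let $A_W\subseteq W$ be the set where they differ. Say that $W$ and $W'$ \emph{conflict} if $g_W$ and $g_{W'}$ differ somewhere on $W\cap W'$. In that case $A_W$ or $A_{W'}$ has density at least $\delta/2$ in $W\cap W'$.

By Lemma~\ref{lem:samp}(ii) with $\lambda=\delta/4$, the set $A_W$ has density at least $\delta/2$ in at most $q/\delta$ hyperplanes of $W$. Each of those lies in $q$ other hyperplanes of $\F^n$. Hence there are at most $Mq^2/\delta$ conflicting pairs. Call $W$ \emph{good} if it has at most $4q^2/\delta$ conflicts. At least $M/2$ hyperplanes are good.

\paragraph{Good hyperplanes do not conflict.} Suppose that good $W,W'$ conflict. Their polynomials differ on a set $B$ of density at least $\delta$ in $L=W\cap W'$. Any of our hyperplanes that meets $B$ conflicts with $W$ or $W'$, so at most $8q^2/\delta$ of them meet $B$. Fewer than $q^2$ hyperplanes are disjoint from $L$. Any other hyperplane missing $B$ cuts $L$ in a hyperplane of $L$ that misses $B$. There are at most $2q/\delta$ such cuts by Lemma~\ref{lem:samp}(ii), and each lies in $q^2+q+1\le2q^2$ hyperplanes. Thus
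\[
M\le 8q^2/\delta+q^2+4q^3/\delta\le 9q^{\kappa+3},
\]
a contradiction.

\paragraph{The global function.} Let $F$ equal $g_W$ on each good $W$, and $0$ elsewhere. By Lemma~\ref{lem:samp}(iii), $F$ has degree above $d$ on at most an $8q^{1-c_1}\le q^{-\cKM}/32$ fraction of the $\kappa$-flats. Theorem~\ref{thm:km} gives $\dist(F)\le q^{-\kappa}/32\le\delta/32$.

Let $\mu$ be the density of $\{f\ne F\}$. This set has density at most $\delta/32$ in each good hyperplane. If $\mu>\delta/8$, then Lemma~\ref{lem:samp}(ii) with $\lambda=\mu/2$ gives $M/2\le8q/\mu\le64q^{\kappa+1}$, which is false. So $\dist(f)\le\delta/8+\delta/32\le\delta/4$. \qed

\subsection{Restriction to a Random Flat}
\begin{lemma}\label{lem:restrict}
Let $f:\F^n\to\F$, let $k\le n$, and let $0<\eta\le\min\{\dist(f),\delta/32\}$. A random $k$-flat $U$ satisfies
\[
\Pr[\dist(f|_U)<\eta/2]\le\frac{4}{\eta q^k}+q^{\kappa+c_1-k}.
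\]
The last term can be omitted if $\dist(f)\le\delta/4$.
\end{lemma}
\begin{proof}
Suppose first that $\mu=\dist(f)\le\delta/4$. By Lemma~\ref{lem:samp}(i), except with probability $4/(\mu q^k)$, the errors of $f$ have density between $\mu/2$ and $3\mu/2<\delta/2$ in $U$. This density then equals $\dist(f|_U)$.

In general, we prove the bound $4/(\eta q^k)+\sum_{m=k+1}^nq^{\kappa+c_1-m}$ by induction on $n$. The case $n=k$ is trivial, and we may assume $\dist(f)>\delta/4$. Choose $U$ inside a random hyperplane $W$. By Lemma~\ref{lem:hyp}, $\dist(f|_W)>\delta/32\ge\eta$ except with probability $q^{\kappa+c_1-n}$. Now apply the induction hypothesis to $f|_W$.
\end{proof}

\section{Sample-Based Testers}
In this section $x_1,x_2,\dots$ are independent uniform points of $\F^k$, and codewords are elements of $\RM[k,q,d]$.

\subsection{Sampling without Erasures}
\begin{lemma}\label{lem:span}
Let $k\ge3d$, and let $\sigma_0$ be the first time at which the samples have rank $D_k$. Then $\E\sigma_0\le(1+14d/k)D_k$.
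\end{lemma}
\begin{proof}
For $e\in B_k$ put $v(e)=\sum_ie_iq^{-i}$, and list these values as $v_1<\dots<v_{D_k}$. Suppose the current rank is $i-1$. The points that would not increase it form a set of rank $i-1$. By Theorem~\ref{thm:rank}, this set has density at most $v_i$. Therefore, for uniform $e\in B_k$,
\[
\E\sigma_0\le\sum_i\frac1{1-v_i}=D_k\Big(1+\E_e\frac{v(e)}{1-v(e)}\Big).
\]
If $e_1=0$, then $v(e)\le1/2$ and the last fraction is at most $2v(e)$. By symmetry $\E e_i\le d/k$, so $\E v(e)\le d/k$.

Otherwise there is a $j\ge1$ with $e_1,\dots,e_j\ne0$ and $e_{j+1}=0$. The quantity $1-v(e)$ is the probability that a uniform string of $k$ digits is lexicographically at least $e$. This happens if its $i$th digit is at least $e_i$ for all $i\le j$ and its next digit is nonzero. Since $q\ge e_i+1$,
\[
1-v(e)\ge\frac12\prod_{i\le j}\Big(1-\frac{e_i}q\Big)\ge\frac12\prod_{i\le j}\frac1{2e_i}.
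\]
By symmetry and Maclaurin's inequality, $\E[e_1\cdots e_j]\le(d/k)^j$. Altogether,
\[
\E_e\frac{v(e)}{1-v(e)}\le\frac{2d}k+2\sum_{j\ge1}\Big(\frac{2d}k\Big)^j\le\frac{14d}k.\qedhere
\]
\end{proof}

For $k\ge3d$ we also have $(d/k)D_k\ge(k/d)^{d-1}\ge2^{d-1}$, and hence
\begin{equation}\label{eq:delta}
1/\delta\le2(d/k)D_k.
\end{equation}

\begin{lemma}\label{lem:offline}
Let $k\ge3d$, $K>0$ and $s\ge(1+Kd/k)D_k$. Then $s-1$ samples have rank $D_k$ with probability at least $1-18/K$. Moreover, for every $F:\F^k\to\F$, the probability that some codeword agrees with $F$ on $s$ samples is at most $18/K+\exp(-s\,\dist(F))$.
\end{lemma}
\begin{proof}
Fix a codeword $g^*$ closest to $F$. Every other codeword is at distance at least $\delta/2$ from $F$. Let $\sigma\ge\sigma_0$ be the first time, from $\sigma_0$ on, at which no codeword other than $g^*$ agrees with $F$ on the samples. At time $\sigma_0$ at most one codeword agrees with $F$. So by \eqref{eq:delta},
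\[
\E\sigma\le\E\sigma_0+2/\delta\le(1+18d/k)D_k .
\]
Markov's inequality for $\sigma-D_k\ge0$ gives $\Pr[\sigma\ge s]\le18/K$. Finally, $g^*$ agrees with $F$ on $s$ samples with probability at most $\exp(-s\,\dist(F))$.
\end{proof}

\subsection{Counting Codewords of Low Weight}\label{sec:weights}
Fix $C_0$ so large that $d>q/2$ and $k\ge C_0d\ln q/q$ imply
\begin{equation}\label{eq:adm}
k\ge 24d/q,\qquad k\ge\kappa+c_1+1,\qquad 1+\frac{k}{4d}\ge q^{64/q}.
\end{equation}
This is possible because $1<2d/q$, $\kappa\le6d/q$, and $q^{64/q}-1=O(\ln q/q)$. Let $N(w)$ be the number of codewords of weight at most $w$.

\begin{lemma}\label{lem:weights}
If $k$ is admissible and $0<w\le1/16$, then $\ln N(w)\le3w^4D_k$. In addition, $\delta^{-2}\le256D_k$.
\end{lemma}

We first show that the number of monomials grows quickly with the degree.

\begin{claim}\label{clm:growth}
If $1\le j\le m(q-1)/4$, then $D(m,j)\ge(1+\frac m{2j})D(m,j-1)$.
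\end{claim}
\begin{proof}
Give weight $(e_i+1)(q-1-e_i)$ to the step that increases $e_i$ by one. The steps leaving $e$ have total weight $\alpha(e)=\sum_i(e_i+1)(q-1-e_i)$. The steps entering $e$ have total weight $\beta(e)=\sum_ie_i(q-e_i)\le(q-1)|e|$. Double counting gives $\sum_{|e|<j}\alpha(e)=\sum_{|e|\le j}\beta(e)$. Also $\alpha(e)-\beta(e)=m(q-1)-2|e|$. Hence
\[
\frac{m(q-1)}2D(m,j-1)\le\sum_{|e|=j}\beta(e)\le(q-1)j\big(D(m,j)-D(m,j-1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
If $w<\delta$, then $N(w)=1$. This covers the case $d\le q/2$, where $\delta\ge1/2$. So assume \eqref{eq:adm} and $\delta\le w\le1/16$. Put
\[
L=\lceil\log_q(1/w)\rceil,\qquad r=3L,\qquad d_1=\lfloor qL/8\rfloor.
\]
Then $L\le\lceil d/(q-1)\rceil\le4d/q$, so $r\le k/2$.

Every nonzero polynomial of degree at most $d_1$ has weight greater than $4w$. Indeed, if $L\le4$ its weight is at least $1/2$. If $L\ge5$ its weight is at least $q^{-L/4}\ge q^{-(L-1)/2}>\sqrt w\ge4w$. In particular, $d_1<d$.

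Let $g$ be a codeword of weight at most $w$. Call an $r$-flat \emph{heavy} for $g$ if $g$ has weight above $2w$ on it. By Lemma~\ref{lem:samp}(i), a random $r$-flat is heavy with probability at most $1/(wq^r)\le w^2$. So for at least half of the $r$-dimensional linear subspaces $V$, at most a $2w^2$ fraction of the cosets of $V$ are heavy. By averaging, a single $V$ has this property for a set $\mathcal G$ of at least $N(w)/2$ such codewords. Choose coordinates so that $V$ corresponds to the first $r$ variables.

Let $m$ be the number of $e\in B_k$ with $e_1+\dots+e_r>d_1$, and note that $m\ge1$. Suppose $g,g'\in\mathcal G$ have the same coefficients at these $m$ monomials. Then $g-g'$ has degree at most $d_1$ on each coset of $V$. On a coset that is heavy for neither, it has weight at most $4w$ and therefore vanishes. So $g-g'$ has weight at most $4w^2\le w/4$. This proves
\[
N(w)\le2q^mN(w/4).
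\]
We have $k-r\ge k/2$, and so $d\le(k-r)(q-1)/4$. Claim~\ref{clm:growth} and \eqref{eq:adm} now give
\[
m\le q^rD(k-r,d-d_1-1)\le q^{3L}\Big(1+\frac k{4d}\Big)^{-qL/8}D_k\le q^{-5L}D_k.
\]
Thus $\ln(2q^m)\le2m\ln q\le2w^4D_k$. Iterating until the weight falls below $\delta$ proves the first assertion.

The second assertion is trivial if $\delta>1/16$. Otherwise it follows from $\ln2\le\ln N(\delta)\le3\delta^4D_k$.
\end{proof}

\subsection{Sampling with Erasures}
\begin{lemma}\label{lem:online}
Let $k$ be admissible, and let $F:\F^k\to\F$ satisfy $\dist(F)\ge\eta>0$. Suppose that $\tau\ge1$ and $q^k\ge2^{23}\tau(D_k+\eta^{-2})$, and put $s=2^{13}\lceil D_k+1/\eta\rceil$. Assume that when $x_i$ is drawn, at most $\tau i$ points are erased, chosen with full knowledge of the past. Then with probability at least $0.9$, no codeword agrees with $F$ on all the non-erased samples among $x_1,\dots,x_{2s}$.
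\end{lemma}
\begin{proof}
Say that a codeword \emph{survives} as long as it agrees with $F$ on all the non-erased samples.

\paragraph{Nearby codewords.} Let $w\ge\eta$, and let $g$ be at distance at least $w$ from $F$. At each time $i\le wq^k/(2\tau)$, the conditional probability of sampling a non-erased disagreement is at least $w/2$. The number of such times $i\le s$ is at least
\[
\min\{s,\ wq^k/(4\tau)\}\ge2^{13}(wD_k+1/\eta).
\]
So $g$ survives $s$ samples with probability at most $\exp(-2^{12}(w^2D_k+w/\eta))$.

Take $w=2^j\eta\le1/64$. By Lemma~\ref{lem:weights}, the number of codewords whose distance from $F$ lies in $[w,2w)$ is at most $N(4w)\le\exp(768w^4D_k)$. Hence the probability that some codeword within distance $1/64$ survives $s$ samples is at most $\sum_{j\ge0}\exp(-2^{12+j})<0.01$.

\paragraph{Distant codewords.} Suppose no such codeword survives. The survivors form an affine space of dimension at most $D_k$, possibly empty. At most $2s\tau\le q^k/128$ points are ever erased. While the space is nonempty, fix one of its members. The next sample eliminates it with probability at least $1/64-1/128=1/128$, and this lowers the dimension or empties the space. The time needed to empty the space is therefore dominated by a random variable of mean $128(D_k+1)\le s/32$. By Markov's inequality, $s$ more samples suffice except with probability $1/32$.
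\end{proof}

\section{Semi-Sample-Based Testers}
\subsection{Random Samples: Proof of Theorem \ref{thm:ssb}}
Let $\mu=\dist(f)\ge\eps$. Fix a closest codeword, and call a point an \emph{error} if $f$ differs from that codeword there. We use Lemma~\ref{lem:offline} with $K=144$.

\paragraph{Small distance: $\mu\le1/(2s)$.} Generate the queries as $T(z_1),\dots,T(z_s)$, where $T:\F^k\to\F^n$ is a random injective affine map and the $z_i$ are independent and uniform. Let $E_i$ be the event that query $i$ is the only error and $\{z_j:j\ne i\}$ has rank $D_k$. These events are disjoint, and each forces rejection.

Given the $z_j$, query $i$ is an error with probability $\mu$. Two given queries are both errors with probability at most $\mu(\mu+q^{-k})$. Hence
\[
\Pr[E_i]\ge\mu\big(7/8-s\mu-sq^{-k}\big)\ge\mu/4,
\]
and the tester rejects with probability at least $s\mu/4$.

\paragraph{Large distance: $\mu>1/(2s)$.} By \eqref{eq:delta} we have $s\delta\ge72$, so Lemma~\ref{lem:restrict} applies with $\eta=1/(2s)$. Both of its error terms are at most $1/4$. Thus $\dist(f|_U)\ge1/(4s)$ with probability at least $1/2$. In that case Lemma~\ref{lem:offline} gives rejection with probability at least $1-1/8-\exp(-1/4)>1/16$. \qed

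\subsection{Arbitrary Patterns: Proof of Theorem \ref{thm:char}}
Here $q$ is prime. For any $n\ge1$ and $f:\F^n\to\F$, put
\[
\rho(f)=\Pr_T[\langle f\circ T,h\rangle\ne0],\qquad G_f(x,y)=h(x)f(y).
\]

\begin{lemma}\label{lem:graph}
The sum of $G_f$ is nonzero on at most a $q^7\rho(f)$ fraction of the $k$-flats of $\F^{k+n}$.
\end{lemma}
\begin{proof}
Let $\pi(x,y)=x$. The \emph{corank} of a $k$-flat $P$ is $k-\dim\pi(P)$. Let $\rho_j$ be the fraction of flats of corank $j$ on which the sum is nonzero. The flats of corank $0$ are the graphs of affine maps, so $\rho_0=\rho(f)$. We claim that $\rho_{j-1}\ge q^{-2}\rho_j$ for $1\le j\le\min\{k,n\}$.

Choose a uniform $P$ of corank $j$. Then choose a uniform $(k+1)$-flat $W\supset P$ with $\pi(W)\ne\pi(P)$, and a uniform $k$-flat $P'\subset W$ of corank $j-1$. The invertible affine maps that permute the fibres of $\pi$ act transitively on the flats of each corank. Hence $P'$ is uniform among all flats of corank $j-1$.

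Suppose the sum over $P$ is nonzero. For an affine function $\lambda:W\to\F$, the sum of $G_f$ over $\{\lambda=0\}$ is
\[
\Pi(\lambda)=\sum_{z\in W}G_f(z)\big(1-\lambda(z)^{q-1}\big).
\]
This is a nonzero polynomial of degree at most $q-1$ in the coefficients of $\lambda$. Fix a nonzero direction of $W$ in the kernel of $\pi$, and let $\lambda'$ be the slope of $\lambda$ in this direction. If $\lambda'\ne0$, then $\{\lambda=0\}$ is a $k$-flat of corank $j-1$.

If $\lambda'\Pi(\lambda)$ vanished identically, the degree bound would force $\Pi=c(1-(\lambda')^{q-1})$ for a constant $c$. Evaluating at the constant function $\lambda=1$ gives $c=0$, a contradiction. So $\lambda'\Pi(\lambda)$ is a nonzero function of degree at most $q\le2(q-1)$, and it has weight at least $q^{-2}$. Conditioning on $\{\lambda=0\}$ being a $k$-flat of corank $j-1$ can only increase this probability. The claim follows.

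A random $k\times k$ matrix has a kernel of dimension at least $j$ with probability at most $4q^{-j^2}$, by a union bound over $j$-dimensional subspaces. A random affine map $\F^k\to\F^{k+n}$ is injective with probability at least $1/4$. So at most a $16q^{-j^2}$ fraction of the $k$-flats have corank $j$. Finally, $\sum_j16q^{2j-j^2}\le q^7$.
\end{proof}

A function on a $k$-flat has sum zero exactly when its degree is less than $k(q-1)$. Since $q$ is prime, the dimension in Theorem~\ref{thm:km} for degree $k(q-1)-1$ is $k$. Let $\Delta(f)$ be the distance of $G_f$ from the polynomials of degree less than $k(q-1)$, and put $c=\cKM+7$. Theorem~\ref{thm:km} and Lemma~\ref{lem:graph} give
\begin{equation}\label{eq:tensor}
\min\{1,q^k\Delta(f)\}\le q^c\rho(f).
\end{equation}
We apply this inequality twice.

By duality, $\deg h=k(q-1)-d-1$. Choose $u_0:\F^k\to\F$ of degree exactly $d+1$ and weight at most $\delta$. Then $G_{u_0}$ has degree exactly $k(q-1)$, so $\Delta(u_0)\ge q^{-k}$ and hence $\rho(u_0)\ge q^{-c}$. Let $u$ be the composition of $u_0$ with a random affine map $\F^k\to\F^k$. Then $\langle u,h\rangle\ne0$ with probability at least $q^{-c}$, while $\Pr[u(x)\ne0]\le\delta$ for each $x$.

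Now consider the input $f$. We may assume $\rho(f)<q^{-c}$. By \eqref{eq:tensor}, $G_f=R+\psi$, where $\deg R<k(q-1)$ and $\psi$ has at most $q^{c+n}\rho(f)$ nonzero values. By averaging, there is a $u$ of degree at most $d+1$ such that $\langle u,h\rangle\ne0$ and $u(x)\psi(x,y)$ has at most $q^{2c+n}\delta\rho(f)$ nonzero values. We have
\[
\langle u,h\rangle f(y)=\sum_xu(x)R(x,y)+\sum_xu(x)\psi(x,y).
\]
Every monomial of $uR$ has degree at most $k(q-1)+d$, and it survives the summation only if its degree in $x$ is at least $k(q-1)$. So the first sum has degree at most $d$ in $y$. It follows that $\dist(f)\le q^{2c}\delta\rho(f)$, which is the required bound.

For the last assertion we follow \cite{MZ}. Any $D_k+1$ points support a nonzero $h_0$ orthogonal to $\RM[k,q,d]$. Take a monomial of least degree that is not orthogonal to $h_0$. Factor it as $m_1m_2$ with $\deg m_2=d+1$. Then $h=m_1h_0$ has the required properties. \qed

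\section{Application to Testing with an Online Adversary}
\subsection{The Model}
We use the definitions of \cite{KRV,BKMR}. The adversary knows the input, the tester, and all past queries. A \emph{fixed-rate} adversary erases at most $t$ values after each query. A \emph{budget-managing} adversary may save erasures: it has erased at most $ti$ values in total after $i$ queries. A query to an erased point returns $\perp$. A \emph{corruption} adversary changes values instead of erasing them. Against every adversary, a tester must accept codewords and reject $\eps$-far functions, each with probability at least $2/3$.

Our upper bounds hold against budget-managing adversaries. The lower bounds in this section use fixed-rate adversaries. So Corollary~\ref{cor:tight} holds for both kinds.

\subsection{The Tester: Proof of Theorem \ref{thm:upper}}
Set $\eta=\frac12\min\{\eps,\delta/32\}$, $\tau=100t$ and $s=2^{13}\lceil D_k+1/\eta\rceil$. By Lemma~\ref{lem:weights}, $\eta^{-2}=O(\eps^{-2}+D_k)$. Hence $s=O(D_k+1/\eps)$, and $q^k\ge2^{23}\tau(D_k+\eta^{-2})$ if $C$ is large.

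Run $100$ independent copies of $\SSB(k,2s)$, with their queries interleaved in cyclic order, and reject if any copy rejects. Because of the interleaving, at most $\tau i$ points are erased before the $i$th query of any copy. Codewords are always accepted.

Let $f$ be $\eps$-far. We claim that a random $k$-flat has $\dist(f|_U)\ge\eta$ with probability at least $1/32$. If $k\ge\kappa+c_1+1$ or $\dist(f)\le\delta/4$, this follows from Lemma~\ref{lem:restrict}, applied with $2\eta$.

Otherwise \eqref{eq:adm} shows that $d\le q/2$. Then $\kappa\le2$, $1\le k\le c_1+2$ and $\dist(f)>1/8$. Since $k$ is bounded and $q^k\ge CD_k\ge C(d/k)^k$, we have $q\ge c_{\mathrm{FS}}d$ for large $C$. The distance on a flat is at least the average distance on its lines. So Theorem~\ref{thm:fs} gives $\E[\dist(f|_U)]\ge1/16$. Hence $\dist(f|_U)\ge1/32\ge\eta$ with probability at least $1/32$, as claimed.

With probability at least $1-(31/32)^{100}>0.95$, some copy chooses such a flat. Reveal all the flats to the adversary, and apply Lemma~\ref{lem:online} to the first such copy. The tester rejects with probability at least $0.95\cdot0.9>2/3$. \qed

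\subsection{A Matching Lower Bound: Proof of Theorem \ref{thm:lower}}\label{sec:lower}
Suppose the tester makes at most $H(M)-2M/t$ queries. Let $S$ be the set of points whose values it has received, so that
\begin{equation}\label{eq:budget}
|S|+2M/t\le H(M)
\end{equation}
at all times. A point is \emph{live} if it is neither erased nor in $S$. Define
\[
r_S(X)=\rk(X\cup S)-\rk(S),\qquad \phi_S(X)=|X|-t\,r_S(X).
\]
The function $\phi_S$ is integer-valued and supermodular. Call $X$ a \emph{threat} if $|X|<M$ and $\phi_S(X)>0$. The adversary will maintain the invariant that no threat consists entirely of live points.

\begin{claim}\label{clm:union}
Let $Y$ be a threat, and let $X\not\subseteq Y$ be an inclusion-minimal threat. Then $X\cup Y$ is a threat, and $\phi_S(X\cup Y)\ge\phi_S(Y)+1$.
\end{claim}
\begin{proof}
Minimality gives $\phi_S(X\cap Y)\le0$. Therefore
\[
\phi_S(X\cup Y)\ge\phi_S(X)+\phi_S(Y)-\phi_S(X\cap Y)\ge\phi_S(Y)+1.
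\]
Both $r_S(X)$ and $r_S(Y)$ are less than $M/t$. So $\rk(X\cup Y)<|S|+2M/t\le H(M)$ by \eqref{eq:budget}. Theorem~\ref{thm:rank} now gives $|X\cup Y|<M$.
\end{proof}

\paragraph{The invariant holds initially.} When $S=\emptyset$, every translate of a minimal threat is a minimal threat. If one existed, Claim~\ref{clm:union} would show that the union of its translates is a threat. But this union is $\F^n$, which has at least $M$ points.

\paragraph{The invariant can be restored.} Suppose that a live point $x$ is queried, and put $S'=S\cup\{x\}$. As long as there is a live threat for $S'$, the adversary chooses a minimal one and erases one of its points.

Assume that this produces threats $X_1,\dots,X_{t+1}$. The point erased from $X_j$ lies in no later threat. Adding the threats in reverse order, Claim~\ref{clm:union} shows that their union $Y$ has $|Y|<M$ and $\phi_{S'}(Y)\ge t+1$. Since $r_S(Y)\le r_{S'}(Y)+1$, we get $\phi_S(Y)\ge1$. Thus $Y$ was a live threat before the query, a contradiction. So $t$ erasures suffice.

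\paragraph{Indistinguishability.} Since $M\ge2$, the invariant gives $r_S(\{x\})=1$ for every live $x$. Fix an $\eps$-far function $f_0$, and let $g$ be a uniform codeword. On either input $g$ or $f_0+g$, each query to a live point returns a uniform value independent of the past. The erasures depend only on the positions of the queries. The tester's view therefore has the same distribution on both inputs, although $g$ is always a codeword and $f_0+g$ is always $\eps$-far. \qed

\subsection{Proof of Corollary \ref{cor:tight}}
We first record the obstruction that comes from small $\eps$. The argument is that of \cite{AKM}.

\begin{lemma}\label{lem:eps}
If $\eps\ge q^{-n}$, then $Q\ge1/(6\eps)$. If also $\eps\le1/12$ and $t\ge32\eps^2q^n$, then no tester exists.
\end{lemma}
\begin{proof}
Take an $\eps$-far function and subtract a closest codeword. Then set entries to zero until exactly $\lceil\eps q^n\rceil\le2\eps q^n$ nonzero entries remain. The result is still $\eps$-far. Let $f$ be a random translate of it, with support $A$.

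On both inputs $f$ and $0$, let the adversary erase $A$ at rate $t$. The views agree unless a non-erased point of $A$ is queried. The first $m$ queries hit $A$ with probability at most $2\eps m$, which proves the first assertion. After $m\le2\eps q^n/t+1$ queries all of $A$ is erased. Under the further hypotheses, $2\eps m\le1/8+1/6<1/3$.
\end{proof}

\paragraph{Part (a).} The dimension $k=k(Ct)$ is admissible, because $q^k\ge t$. It satisfies $q^k\ge CtD_k\ge\frac C2t(D_k+\eps^{-2})$, so Theorem~\ref{thm:upper} gives the upper bound. For arbitrary $\eps$, multiply $C$ by $\eps^{-2}$.

For the lower bound, let $k=k(t/32)$. We may assume $k\ge1$. Put $j=\lceil D_k/D_{k-1}\rceil$, so that $2\le j\le q$, and let $M=jq^{k-1}$. Since $q^{k-1}<tD_{k-1}/32$, we have $2M/t<D_k/8$.

For uniform $e\in B_k$, we have $H(M)=D_k\Pr[e_1<j]$ and $\Pr[e_1=i]=D(k-1,d-i)/D_k$ for $0\le i<q$. The sequence $D(k-1,\cdot)$ is a convolution of indicator functions of intervals, so it is log-concave. Hence $\Pr[e_1=i\mid e_1\ge i]$ is nondecreasing in $i$, and
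\[
\Pr[e_1\ge j]\le(1-D_{k-1}/D_k)^j\le\exp(-1).
\]
Theorem~\ref{thm:lower} gives $Q>(1-\exp(-1)-1/8)D_k>D_k/2$.

Finally, suppose $t\ge q^{Cd}$, so that $k(t/32)\ge3d$. For $k\ge3d$ we have $D_k/D_{k+1}=\Pr_{e\in B_{k+1}}[e_1=0]\ge2/3$. So each further dimension multiplies $D_k$ by at most $3/2$, and multiplies $q^k/D_k$ by at least $4/3$. Hence $k(Ct)-k(t/32)=O(1)$ and $\Lambda(Ct)=O(\Lambda(t/32))$.

\paragraph{Part (b).} Theorem~\ref{thm:lower} with $M=q^{\lfloor\ell\rfloor}$ gives $Q>(\ell-d)^d/d!-2\ge(1-\gamma)Z$, since $Z\ge\ell$. Lemma~\ref{lem:eps} gives the other lower bound. Both extend to corruptions, since a corruption-resilient tester handles erasures by reading $\perp$ as $0$.

For the upper bound, put $Y=Z+1/\eps$, and let $k$ be least with $q^k\ge10^8tY^2$. Then $k\le n$ and $\ell\le k\le\ell+3\ln Y+O(1)$. Using $3d\le\ell$ and $Z\le\min\{Y,\ell^d\}$,
\[
D_k\le\frac{(k+d)^d}{d!}\le Z\,Y^{3d/\ell}\exp(O(d^2/\ell))\le Y\,Z^{3d/\ell}\exp(O(d^2/\ell))\le\Big(1+O\Big(\frac{d^2\ln\ell}{\ell}\Big)\Big)Y.
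\]
Run $\SSB(k,s)$ with $s=\lceil(1+400d/k)D_k+400/\eps\rceil$. This is within the claimed bound, and $s\le700Y$ for large $C$. The probability of querying a manipulated point is at most $ts^2/q^k<0.01$.

Let $\eta=\min\{\eps,\delta/32\}$. By \eqref{eq:delta}, $s\eta/2\ge3$. If $f$ is $\eps$-far, Lemma~\ref{lem:restrict} gives $\dist(f|_U)\ge\eta/2$ except with probability $0.05$. By Lemma~\ref{lem:offline}, the total error is at most $0.01+0.05+18/400+\exp(-3)<1/3$.

\paragraph{Part (c).} The positive statement is Theorem~\ref{thm:upper} with $k=n$. If $t\ge64t^*$, then $t\ge32\eps^2q^n$ or $t\ge32q^n/D_n$. Lemma~\ref{lem:eps} handles the first case.

In the second case, use the adversary of Section~\ref{sec:lower} with $M=q^n$. Let it spend any unused erasures on arbitrary live points, which preserves the invariant. After $\lceil q^n/t\rceil\le D_n-2q^n/t$ queries no live point remains, so further queries reveal nothing. \qed

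\section{Further Directions}\label{sec:open}
Our results leave the following questions open.
\begin{itemize}
\item Small erasure rates. What is the query complexity when $d>q/2$ and $t<\exp(Cd\ln^2q/q)$? Proposition~\ref{prop:false} rules out the uniform extension of Theorem~\ref{thm:upper}. It says nothing about adaptive testers, or about fixed $\eps$.
\item Intermediate distances. When $\log_qt\ll d^2\ln d$ and $\eps\ll\Lambda(t)^{-1/2}$, the term $\eps^{-2}$ in Theorem~\ref{thm:upper} increases $k$, and our bounds need not match up to a constant factor. Is this increase necessary?
\item Other fields and codes. Does Theorem~\ref{thm:char} extend to non-prime fields, or to other affine-invariant families?
\end{itemize}

\appendix
\section{Admissibility Cannot Be Dropped: Proof of Proposition \ref{prop:false}}
For large $r$, the entropy estimates for binomial coefficients give
\[
\sum_{i\le5r}\binom{12r}i\le2^{11.76r},\qquad\binom{12r}{4r}\ge2^{11.01r}.
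\]
The first inequality proves the assertions about $k=12r$.

Suppose a nonadaptive tester makes at most $2^{12r}$ queries. Choose a uniform flat $V$ of codimension $r$, and a uniform polynomial $g$ of degree at most $4r$ on $V$. For large $n$, a counting argument gives a function $f_0$ on $V$ that is $1/4$-far from degree $5r$. Extend $g$ and $g+f_0$ by zero outside $V$. The first extension has degree at most $5r$. The second is $2^{-r-2}$-far from degree $5r$.

Fix the tester's coins, and hence its queries. Put $K=10(12r+1)$. Each query lies in $V$ with probability $2^{-r}$. Apply Markov's inequality to the first $2^j$ queries, for each $0\le j\le12r$. It shows that with probability at least $0.9$, for every $i$, at most $2Ki2^{-r}$ of the first $i$ queries lie in $V$. Call this event $\mathcal E$.

The adversary plays the strategy of Section~\ref{sec:lower} inside $V$, for degree $4r$, with $M=2^{12r}$ and rate $t'=\lfloor2^r/(2K)\rfloor$. It moves only after queries that lie in $V$, and it stops if its budget runs out. On $\mathcal E$, it uses at most $i$ erasures after $i$ queries, so it never stops.

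On $\mathcal E$, at most $2K2^{11r}$ queries lie in $V$. For large $r$,
\[
2K2^{11r}+2M/t'\le10K2^{11r}\le\binom{12r}{4r},
\]
so \eqref{eq:budget} holds for the game in $V$. On $\mathcal E$, the tester's view therefore has the same distribution for both inputs. Its acceptance probabilities on the two inputs differ by at most $0.1$, so it is not a valid tester. \qed

\end{document}
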